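\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Left-right asymmetries in polarized $\mu e$ scattering beyond one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the four longitudinal single-spin asymmetries of elastic $\mu^\pm e^-$ scattering at fixed target energies, with exact dependence on the muon mass. We show that, to all orders in the short-distance corrections, they are governed by the same constant as the M\o ller asymmetry. The accompanying QED factor is obtained in closed form at order $\alpha$. With the recently computed weak charge of the electron, this gives predictions that include the two-loop electroweak corrections. Only low-energy terms of order $\alpha^2$, estimated at $0.1\%$, are left out. We also show that in $\mu^-e^-$ scattering the electron-spin and muon-spin asymmetries are equal at the Born level for any lepton masses, and we calculate their first nonvanishing difference.
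\end{abstract}
\maketitle

Parity violation in muon-electron scattering was discussed by Derman and Marciano~\cite{dm}, who neglected the lepton masses. Montero, Pleitez and Rodriguez~\cite{mpr} pointed out that the muon mass must be kept in a fixed target experiment. They studied, at the Born level, the dependence of the asymmetries on $\theta_W$ and on the $Z'$ of a 331 model. The process has since been revived by the MUonE~\cite{muone} and $\mu$TRISTAN~\cite{tristan} projects. The QED corrections are known at one loop for polarized particles~\cite{bk} and at two loops for unpolarized ones~\cite{nnlo}. The electroweak corrections to the unpolarized cross section were obtained in Ref.~\cite{ala}. The most complete polarized calculation that we know of is that of Arbuzov {\it et al.}~\cite{arb}. It gives the full one-loop result with a massive muon, together with the leading higher-order terms in $\Delta\rho$ and $\Delta\alpha$, as a Monte Carlo program.

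One loop is not enough for a precise asymmetry, because the Born term is suppressed by $1-4s_W^2$ and the corrections are not. In M\o ller scattering the one-loop terms reduce the asymmetry by $40\%$~\cite{cm}. The two-loop terms~\cite{two}, recently completed by Czarnecki~\cite{cz}, change it by a further $1.5\%$. To our knowledge there is no result of this accuracy for $\mu e$ scattering.

Here we will show that all the short-distance corrections can be carried over from M\o ller scattering, and we will calculate the process-dependent factor analytically for arbitrary muon mass. The main result is Eq.~(\ref{main}), with its constant fixed by Eq.~(\ref{moller}). We separate the scales with the low-energy effective theory~\cite{left}, as Kollatzsch {\it et al.}~\cite{kol} did for M\o ller scattering. The one-loop order itself is not new~\cite{arb}. What is new is the extension beyond it, the closed form, and the relation between the two $\mu^-e^-$ asymmetries.

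Let $d\sigma_{ij}$ be the cross section for an electron of helicity $i$ and a muon of helicity $j$. We define
\begin{equation}
A_e=\frac{d\sigma_{RR}+d\sigma_{RL}-d\sigma_{LR}-d\sigma_{LL}}{\sum_{ij}d\sigma_{ij}},\qquad
A_\mu=\frac{d\sigma_{RR}+d\sigma_{LR}-d\sigma_{RL}-d\sigma_{LL}}{\sum_{ij}d\sigma_{ij}}.
\end{equation}
A superscript $\mp$ will give the charge of the muon. The asymmetry of Ref.~\cite{dm} is $A_e^-$. As in Refs.~\cite{cm,cz}, we consider elastic events, accompanied by soft photons only.

For the process $e(k)+\mu(p)\to e(k')+\mu(p')$ we write $m=m_\mu$, $Q^2=-(k-k')^2$ and
\begin{equation}
a=2k\cdot p,\quad b=a-Q^2,\quad r=mQ,\quad \Delta=ab-r^2,\quad D=a^2+b^2-2r^2 .
\end{equation}
On a fixed target $a=2m_eE_\mu$. When $m_e$ is neglected, $s=a+m^2$ and $y\equiv\sin^2(\theta/2)=Q^2s/a^2$, where $\theta$ is the center of mass angle.

We begin with the Born approximation for $\mu^-e^-$. Suppose that any number of neutral vector bosons are exchanged, each with the same couplings to $e$ and $\mu$. In Appendix~\ref{sec:a} we show that the parity-odd amplitude vanishes unless the two incoming helicities are equal. The cross sections $d\sigma_{RL}$ and $d\sigma_{LR}$ then involve only the parity-even amplitude, so that
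\begin{equation}
d\sigma_{RL}=d\sigma_{LR},\qquad A_e^-=A_\mu^- .
\label{rule}
\end{equation}
This holds for any lepton masses and at any energy, including colliders. It corrects the statement in Ref.~\cite{mpr} that these two cross sections differ. In the standard model, for $s\ll M_Z^2$ and with $\lambda=a^2-4m^2m_e^2$,
\begin{equation}
A^-_{\rm Born}=-\frac{G_FQ^2(1-4s_W^2)}{2\sqrt2\,\pi\alpha}\;
\frac{a\lambda-Q^2[a(m^2+m_e^2)+4m^2m_e^2]}{\sqrt\lambda\,[a^2+b^2-2(m^2+m_e^2)Q^2]} .
\label{born}
\end{equation}

We now include the radiative corrections, for $m_e^2\ll Q^2,b$ and $s\ll M_Z^2$. To first order in $G_F$ the heavy particles act through local operators~\cite{left}. Up to terms of relative order $m^2/M_W^2$, the coefficients of the four-fermion operators can be computed with the Yukawa couplings of $e$ and $\mu$ set to zero. The lepton masses remain in the low-energy Lagrangian.

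In this limit the standard model is invariant under separate $U(2)$ rotations of the left-handed and right-handed $(e,\mu)$ flavors. Let $J^\alpha_{L,R}=\bar e\gamma^\alpha P_{L,R}e+\bar\mu\gamma^\alpha P_{L,R}\mu$. The only invariant operators with four of these leptons are $J_L^2$, $J_R^2$ and $J_L\cdot J_R$, since the other flavor contractions reduce to them by Fierz identities. Just one combination is parity odd. The anapole operator is removed by Maxwell's equation, and the parity-odd dipole violates $CP$ and is negligible. Hence, to all orders in the couplings of the heavy particles,
\begin{equation}
{\cal L}_{PV}=-\frac{G_F}{2\sqrt2}\,C\,(J_L^2-J_R^2)+(J_L-J_R)\cdot{\cal V}+(J_L+J_R)\cdot{\cal A}.
\label{lag}
\end{equation}
Here $C=1-4s_W^2+\dots$, and ${\cal V}$ and ${\cal A}$ are sums of vector and axial currents of the quarks and the $\tau$. The same Lagrangian describes $ee$ and $\mu e$ scattering.

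The ${\cal A}$ term needs two photons to reach the leptons, so it starts at order $\alpha^2$. The ${\cal V}$ term needs one photon. It gives a function of $Q^2$ times the sum of the (axial $e$)(vector $\mu$) and (vector $e$)(axial $\mu$) amplitudes, which is the spin structure of the $C$ term. Its value at $Q^2=0$ therefore only shifts $C$. In the asymmetry its $Q^2$ dependence combines with the vacuum polarization in the photon amplitude. The $\tau$ loop cancels, and the hadrons leave, as in M\o ller scattering~\cite{cm},
\begin{equation}
h(Q^2)=16\pi\alpha\left[\bar\Pi^{3\gamma}(Q^2)-\tfrac14\bar\Pi^{\gamma\gamma}(Q^2)\right].
\end{equation}
The correlators are subtracted at $Q^2=0$ and normalized by $\Delta\alpha_{\rm had}=4\pi\alpha\bar\Pi^{\gamma\gamma}$. In $\bar\Pi^{3\gamma}$ one current is the vector part of the weak isospin current. Both are known from lattice QCD~\cite{lat}.

What remains is a QED calculation with a single operator, which is done in Appendices~\ref{sec:b} and \ref{sec:c}. With $\hat\alpha=\alpha/4\pi$ and $\ell=e,\mu$, the result is
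\begin{equation}
A^\mp_\ell=-\frac{G_FQ^2}{2\sqrt2\,\pi\alpha}\,\frac{n^\mp_\ell}{D}\,
\left[{\cal Q}+h(Q^2)\right]\left(1+\hat\alpha\,\delta^\mp_\ell\right),
\label{main}
\end{equation}
\begin{equation}
n_e^-=n_\mu^-=a^2-r^2,\qquad n_e^+=b^2-r^2,\qquad n_\mu^+=b^2-r^2-\frac{2b\Delta}{a}.
\end{equation}
The constant ${\cal Q}$ is $C$ renormalized at the scale $m$, including the shift just mentioned. The terms omitted in Eq.~(\ref{main}) are of order $\alpha^2$ and belong to low-energy matrix elements.

To write the $\delta$'s we need $\ell_t=\ln(Q^2/m^2)$, $\beta=(1+4m^2/Q^2)^{1/2}$, $x=(\beta-1)/(\beta+1)$ and
\begin{align}
\eta&=-\frac{2m^2\ln x}{\beta Q^2},\qquad
P=\frac23\left[\frac{4m^2}{Q^2}-\Big(1-\frac{2m^2}{Q^2}\Big)\beta\ln x-\ell_t\right],\nonumber\\
T&=\frac1\beta\left[\frac{2\pi^2}{3}+\frac12\ln^2x+2\,{\rm Li}_2(x)\right],\qquad
\Gamma=\frac{(a+b)(T/2-\ell_t)}{Q^2+4m^2},\nonumber\\
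H(z)&=\frac{\ln(|z|/m^2)}{z+m^2},\qquad H_1(z)=\frac{1-zH(z)}{z+m^2},\nonumber\\
\Phi(z)&={\rm Re}\left[\ln^2\frac{-z}{m^2}-2\ell_t\ln\frac{-z}{m^2}+\frac{\ell_t^2}{2}+\frac{2\pi^2}{3}
-2\,{\rm Li}_2\Big(1+\frac{m^2}{z}\Big)\right].
\label{funs}
\end{align}
A bar will denote the crossing $(a,b)\to(-b,-a)$, which leaves $Q^2$, $r$, $\Delta$ and $D$ unchanged. The corrections to the weak amplitude are
\begin{align}
w_L&=4\ln\frac{|b|}{m^2}-2bH(-b)-4m^2H(a)-\eta+\frac43\ell_t+P,\nonumber\\
w_R&=\eta-2m^2H_1(-b)-P,\qquad w_F=\eta+2m^2H(-b).
\label{w}
\end{align}
Two-photon exchange enters through
\begin{equation}
X_L=Y_L-\bar Y_R,\qquad X_R=Y_R-\bar Y_L,\qquad X_F=Y_F-\bar Y_F,
\label{x}
\end{equation}
where
\begin{align}
Y_L&=-(2a^2-r^2)\Phi(a)-2a(a+m^2)T-2ar^2H(a)-2r^2\Gamma,\nonumber\\
Y_R&=-(a^2+b^2-r^2)\Phi(a)-(a^2+b^2+2bm^2)T\nonumber\\
&\quad+2Q^2(am^2+ab-2r^2)H(a)-2bQ^2\ell_t-2r^2\Gamma,\nonumber\\
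Y_F&=-Q^2\left[Q^2\Phi(a)+(a+Q^2/2)T+2r^2H(a)-Q^2\ell_t-Q^2\Gamma\right].
\label{y}
\end{align}
In terms of these,
\begin{align}
\delta_e^-&=w_L+\frac{(b^2-r^2)w_R+Q^4w_F+2\eta aQ^2+X_L}{a^2-r^2}-\frac{2(2\eta Q^4+X_L+X_R)}{D},\label{de}\\
\delta_\mu^-&=\delta_e^--\frac{\Delta\,(2b\,w_R-Q^2w_F)}{a(a^2-r^2)},\qquad\quad
\delta_e^+=\bar\delta_e^{\,-},\label{dmu}\\
\delta_\mu^+&=\bar w_L+\frac{(a^2-r^2)(a\bar w_R+Q^2\bar w_F)-2\eta r^2Q^2+aX_R+2m^2X_F}{a\,n_\mu^+}\nonumber\\
&\quad-\frac{2(2\eta Q^4-X_L-X_R)}{D}.\label{dmup}
\end{align}

It remains to fix ${\cal Q}$. The weak charge $Q_W^e$ is defined~\cite{cm,cz} by writing the M\o ller asymmetry as
\[
A_{LR}=\frac{G_FQ^2}{\sqrt2\,\pi\alpha}\,\frac{1-y}{1+y^4+(1-y)^4}\,Q_W^e .
\]
In Appendix~\ref{sec:d} we obtain from the same amplitudes, at $y=1/2$ and squared energy $s_0$,
\begin{equation}
Q_W^e=\left[{\cal Q}+h(s_0/2)\right]\left\{1+\hat\alpha\left[\frac{22}{3}\ln\frac{s_0}{m^2}
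-\frac{17}{12}\pi^2-\frac{70}{9}\ln2+\frac83\ln^22\right]\right\}.
\label{moller}
\end{equation}
Equations (\ref{main}) and (\ref{moller}) express the four $\mu e$ asymmetries through the M\o ller one. The masses $M_Z$, $M_W$, $m_t$ and $M_H$ do not appear in this relation. Neither does the hadronic vacuum polarization at $Q^2=0$, which dominates the uncertainty of $Q_W^e$. One may insert either a measured or a calculated weak charge.

For an 11 GeV beam ($s_0=0.01124$ GeV$^2$) and $\sin^2\hat\theta_W(M_Z)=0.23122$, the two-loop value is $10^3Q_W^e=45.46(8)$ with hadronic input from $e^+e^-$ data and $45.17(5)$ with lattice input~\cite{cz}. It includes $10^3h=0.05$. Equation (\ref{moller}) then gives
\begin{equation}
10^3{\cal Q}=45.89(8)\quad({\rm data}),\qquad 10^3{\cal Q}=45.60(5)\quad({\rm lattice}).
\label{q}
\end{equation}

Table~\ref{tab} shows the asymmetries at the two fixed target points chosen in Ref.~\cite{mpr}. Since $h$ is a small term, we have used for it the one-pole approximation $h\simeq0.009\,{\rm GeV}^{-2}\,Q^2/(1+Q^2/m_\rho^2)$. This is normalized to the value just quoted, and we assign it a $15\%$ error. It gives $10^3h=0.18(3)$ at 50 GeV and $0.72(11)$ at 190 GeV. The functions $(X_L,X_R,X_F)/m^4$ are $(248.8,\,134.8,\,-11.39)$ and $(3451,\,1598,\,-522.4)$, respectively.

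\begin{table}[ht]
\caption{The asymmetries at $y=1/2$, in units of $10^{-7}$. The Born values use $1-4s_W^2=0.07512$. The last column uses the first value in Eq.~(\ref{q}); the lattice value lowers the magnitudes by $0.6\%$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccrrr}
$E_\mu$ (GeV)&$Q^2$ (GeV$^2$)& &Born&$\delta$&Eq.~(\ref{main})\\ \hline
50&0.0210&$A_e^-$&$-2.21$&$-11.34$&$-1.345$\\
&&$A_\mu^-$&$-2.21$&$-10.91$&$-1.345$\\
&&$A_e^+$&$-0.626$&$17.12$&$-0.388$\\
&&$A_\mu^+$&$0.804$&$22.90$&$0.500$\\ \hline
190&0.0918&$A_e^-$&$-9.86$&$0.38$&$-6.12$\\
&&$A_\mu^-$&$-9.86$&$0.50$&$-6.12$\\
&&$A_e^+$&$-2.54$&$27.43$&$-1.603$\\
&&$A_\mu^+$&$2.80$&$26.85$&$1.766$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We have not calculated the order $\alpha^2$ terms of the low-energy matrix elements. Their local hadronic part is common to the two processes and is already contained in Eq.~(\ref{q}). For the rest, both $(\hat\alpha\delta)^2$ and $\hat\alpha\delta\,h/{\cal Q}$ are below $3\times10^{-4}$ in the table, and we take $10^{-3}$ as an estimate of the relative error. This is to be compared with the $1.5\%$ of two-loop terms that are now included. For a given hadronic input, the total uncertainty is then about $0.2\%$ at 50 GeV and $0.3\%$ at 190 GeV.

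The sensitivity to the mixing angle follows from the slope $-3.45$ of $Q_W^e$~\cite{cz}: the relative change of each asymmetry is about $-75\,\delta\sin^2\hat\theta_W$. We note that our Born values differ from those quoted in Ref.~\cite{mpr}. Our normalization is the one that reproduces the standard M\o ller asymmetry.

The difference between the two $\mu^-e^-$ asymmetries is particularly clean. Every short-distance correction, and also $h$, multiplies the Born structure and so respects Eq.~(\ref{rule}). The equality is first broken by the second term of $\delta_\mu^-$ in Eq.~(\ref{dmu}). This term contains only logarithms, receives nothing from two-photon exchange, and vanishes as $m\to0$. At $y=1/2$ it gives
\begin{equation}
\frac{A_\mu^--A_e^-}{A_e^-}=2.5\times10^{-4}\ \ (50\ {\rm GeV}),\qquad 6.6\times10^{-5}\ \ (190\ {\rm GeV}).
\end{equation}

When both leptons are polarized, the asymmetry $(d\sigma_{RR}-d\sigma_{RL})/(d\sigma_{RR}+d\sigma_{RL})$ is dominated by the photon. The amplitudes in Eq.~(\ref{hel}) give $0.569$ for it at 190 GeV and $y=1/2$. The $Z$ can change this only at order $G_FQ^2/\alpha\sim10^{-4}$, and not by the factor of two reported in Ref.~\cite{mpr}.

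Our formulas also hold for heavy new particles that respect the flavor symmetry, since these change only the coefficients in Eq.~(\ref{lag}). The $Z'$ of the 331 model, with the couplings used in Ref.~\cite{mpr}, shifts $C$ by $-(1-4s_W^2)M_Z^2/M_{Z'}^2$ at the tree level. It leaves Eq.~(\ref{rule}) and the relation to M\o ller scattering intact. In contrast, a nonuniversal term $-(G_F\kappa/\sqrt2)[(\bar e\gamma^\alpha P_Le)(\bar\mu\gamma_\alpha P_R\mu)-(L\leftrightarrow R)]$ gives, by Eq.~(\ref{ratio}),
\begin{equation}
A_\mu^--A_e^-=\frac{G_FQ^2\kappa}{\sqrt2\,\pi\alpha}\,\frac{b\Delta}{aD}.
\end{equation}
The difference is therefore a test of universality that does not require knowledge of $\theta_W$.

We end with two limitations. Hard photon emission depends on the acceptance and has to be added for a specific experiment, as it does in M\o ller scattering~\cite{cz,kol}. Also, asymmetries of a few times $10^{-7}$ are below the precision aimed at by present muon beam experiments.

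\appendix

\section{The Born amplitudes}
\label{sec:a}

Consider a neutral boson with couplings $g_L$ and $g_R$ to both leptons. The longitudinal part of its propagator couples two axial currents and is parity even. The parity-odd amplitude is $(g_L^2-g_R^2)/2$ times a function of $Q^2$ times $S_L-(L\to R)$, where
\begin{equation}
S_L=[\bar u(k')\gamma^\alpha P_Lu(k)]\,[\bar u(p')\gamma_\alpha P_Lu(p)]=2[k'p']\langle pk\rangle .
\label{fierz}
\end{equation}
The brackets are the invariant products of the chiral components of the spinors. This Fierz identity, which is behind the familiar isotropy of $\nu_\mu e_L$ scattering, holds for any masses.

Since $\langle pk\rangle$ is a scalar made of the two incoming spinors, it vanishes in the center of mass frame unless the helicities are equal. The same is true with $L\to R$. This proves Eq.~(\ref{rule}).

For helicities $LL$ and $RR$, $|\langle pk\rangle|$ is $\chi_+$ and $\chi_-$, respectively. Here $\chi_\pm^2=(E_e^*\pm k^*)(E_\mu^*\pm k^*)$ in terms of the center of mass energies and momentum. The replacement $L\to R$ interchanges $\chi_+$ and $\chi_-$. The $LL\to RR$ entries thus cancel in the difference, and the $LL\to LL$ and $RR\to RR$ entries are $\pm2(\chi_+^2-\chi_-^2)=\pm2\sqrt\lambda$.

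The product of the two vector currents for $LL\to LL$ is
\[
2(\chi_+^2+\chi_-^2)-4y(E_e^*E_\mu^*-k^{*2})=2a-\frac{2Q^2}{\lambda}\left[a(m^2+m_e^2)+4m^2m_e^2\right].
\]
Its square summed over all helicity configurations is $8[a^2+b^2-2(m^2+m_e^2)Q^2]$. Equation (\ref{born}) follows.

From now on $m_e=0$ and the electron is left-handed. Let $S_R$ and $S_F$ be obtained from $S_L$ by replacing $\gamma_\alpha P_L$ on the muon line by $\gamma_\alpha P_R$ and by $i\sigma_{\alpha\beta}(p'-p)^\beta/2m$, respectively. Let $V=S_L+S_R$. By time reversal the two muon helicity-flip amplitudes are equal, with a suitable choice of phases. An amplitude therefore has three components $U=(U_1,U_2,U_3)$, for muon transitions $L\to L$, flip, and $R\to R$. We have
\begin{equation}
S_L=(2a,0,0),\qquad S_R=\frac2a\big(-r^2,\,r\sqrt\Delta,\,\Delta\big),\qquad
S_F=\Big(2Q^2,\,-\frac{Q\sqrt\Delta}{m},\,0\Big).
\label{hel}
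\end{equation}

Write the full amplitude as $-(4\pi\alpha/Q^2)(M+gW)$, where $M$ is the QED part and $g=G_FQ^2({\cal Q}+h)/(4\sqrt2\,\pi\alpha)$. At lowest order $M=V$ and $W=S_L$. Reversing all helicities changes the sign of $W$ relative to $M$. Therefore
\begin{equation}
A_\ell=-2g\,\frac{(M,W)_\ell}{(M,M)_e},
\label{ratio}
\end{equation}
where
\[
(U,U')_e=\tfrac14{\rm Re}\,(U_1U_1'^*+2U_2U_2'^*+U_3U_3'^*),\qquad
(U,U')_\mu=\tfrac14{\rm Re}\,(U_1U_1'^*-U_3U_3'^*).
\]
From Eq.~(\ref{hel}) we get $(V,V)_e=D$ and
\begin{equation}
\begin{array}{c|ccccc}
\ell&\ (V,S_L)\ &(V,S_R)&(V,S_F)&\ (S_F,S_L)\ &(S_F,S_R)\\ \hline
e&a^2-r^2&b^2-r^2&Q^4&aQ^2&-bQ^2\\
\mu&a^2-r^2&\ b^2-r^2-2b\Delta/a\ &\ Q^2(a^2-r^2)/a\ &aQ^2&-r^2Q^2/a
\end{array}
\label{prod}
\end{equation}
Moreover, for any $U$,
\begin{equation}
(U,S_L)_\mu=(U,S_L)_e,\qquad (U,S_R)_\mu=-(U,S_R)_e-\frac{2m^2}{a}(U,S_F)_e .
\label{conv}
\end{equation}

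\section{The two-photon exchange amplitude}
\label{sec:b}

We work in four dimensions with a small photon mass, which regulates both the soft and the collinear singularities. A factor common to $M$ and $W$ drops out of Eq.~(\ref{ratio}). This applies to soft emission~\cite{yfs} and to the factor that restores a small electron mass~\cite{mass}. Two-photon exchange on a pointlike target is well known (see, e.g., Ref.~\cite{kaiser}). We derive the three projections that we need.

The denominators of the direct box are $d_1=l^2$, $d_2=(l-k+k')^2$, $d_e=(k-l)^2$ and $d_\mu=(p+l)^2-m^2$. Its contribution to $M$ is $-\hat\alpha Q^2I[{\cal N}]$, where
\[
I[{\cal N}]=\int\frac{d^4l}{i\pi^2}\frac{{\cal N}}{d_1d_2d_ed_\mu},\qquad
{\cal N}=[\bar u(k')\gamma^\alpha(\not k-\not l)\gamma^\beta P_Lu(k)]\,
[\bar u(p')\gamma_\alpha(\not p+\not l+m)\gamma_\beta u(p)].
\]
Put $e_i=d_e-d_i$, $f_i=d_\mu-d_i$ and $\omega=a-d_e-d_\mu$. We evaluate the traces ${\cal N}_j=({\cal N},S_j)_e$, dropping Levi-Civita terms and terms odd under $1\leftrightarrow2$, which integrate to zero:
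\begin{align}
{\cal N}_L&=(2a^2-r^2)\omega-am^2(e_1+e_2)-2m^2e_1e_2,\nonumber\\
{\cal N}_R&=a^2(a+b)-2ar^2+Q^2(m^2-b)\omega-(a^2+bm^2)(e_1+e_2)-(a^2-r^2)(f_1+f_2)\nonumber\\
&\quad+(2m^2+Q^2)e_1e_2+Q^2f_1f_2+a(e_1f_1+e_2f_2)+2r^2(d_1+d_2),\nonumber\\
{\cal N}_F&=Q^2(2a-b)\omega-aQ^2(a-f_2)+e_1(ae_1-be_2+Q^2f_2).
\label{num}
\end{align}

The scalar triangles are $C_s=I[d_i]$, $C_e=I[d_\mu]$ and $I[d_e]=-T/Q^2$. The bubbles are $B_m=I[d_id_e]$, $B_0=I[d_id_\mu]$ and
\[
B_s=I[d_1d_2]=B_m-aH(a),\qquad B_t=I[d_ed_\mu]=B_m-\ell_t .
\]
Only real parts are needed, since the Born amplitudes are real. The other three integrals are triangles with a numerator linear in $l$. Projecting $l$ on their two external momenta gives
\begin{align}
I[d_e^2]&=B_m-T/2-\Gamma,\qquad
I[d_\mu^2]=B_0+aC_e+\frac{a+b}{Q^2}(B_0-B_t),\nonumber\\
I[d_i^2]&=B_s-Q^2C_s-\frac{Q^2}{a}\Big(1+\frac{2m^2}{a}\Big)(B_s-B_m)+\frac{Q^2}{a}(B_0-B_s).
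\label{red}
\end{align}

The scalar box occurs in the combination $Q^2(aI[1]-C_e)+2aC_s$. Its integrand has no soft or collinear singularity, so it can be evaluated with any regulator. In $4-2\epsilon$ dimensions, at the scale $m$ and with $L=\ln(-a/m^2)$, one has~\cite{ez}
\begin{align*}
Q^2aI[1]&=-\frac{2}{\epsilon^2}+\frac{2L+\ell_t}{\epsilon}-2L\ell_t+\frac{\pi^2}{2},\qquad
-Q^2C_e=\frac1{\epsilon^2}-\frac{\ell_t}{\epsilon}+\frac{\ell_t^2}{2},\\
2aC_s&=\frac1{\epsilon^2}-\frac{2L}{\epsilon}+L^2+\frac{\pi^2}{6}-2\,{\rm Li}_2\Big(1+\frac{m^2}{a}\Big).
\end{align*}
The real part of the sum is $\Phi(a)$.

When these integrals are inserted in Eq.~(\ref{num}), $B_0$, $B_m$ and the remaining $C_e$ cancel, and we obtain
\begin{equation}
-Q^2I[{\cal N}_j]=4aC_s\,(V,S_j)_e+Y_j,
\end{equation}
with the $Y_j$ of Eq.~(\ref{y}). The crossed box follows from $p\leftrightarrow-p'$ and charge conjugation of the muon line. This takes $(a,b)$ to $(-b,-a)$, interchanges $S_L$ and $S_R$, and changes the overall sign. With $C_u=\bar C_s$, the two boxes add up to
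\[
\hat\alpha\left[(4aC_s+4bC_u)V+X\right],\qquad (X,S_j)_e=X_j,
\]
where the $X_j$ are those of Eq.~(\ref{x}).

The vertex corrections give the two Dirac form factors and the Pauli term $2\hat\alpha\eta S_F$. We factor out the Dirac form factors, the vacuum polarization and the term $4aC_s+4bC_u$. What is left is
\begin{equation}
M=V+\hat\alpha\,(2\eta S_F+X).
\label{mm}
\end{equation}

\section{The corrections to the weak amplitude}
\label{sec:c}

We use a Pauli-Villars regulator, which preserves chirality, flavor symmetry and the Fierz identities. Terms from the regulator scale are local. By the argument leading to Eq.~(\ref{lag}) they multiply the Born amplitude, and they are the same for $ee$ and $\mu e$. We write them as ``const'' and absorb them, together with $B_m$, in ${\cal Q}$. Apart from the correction to the electron current, which is common to $M$ and $W$, there are four classes of diagrams.

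{\it (i) A photon between the two incoming or the two outgoing leptons.} By Eq.~(\ref{fierz}) the result is proportional to $S_L$. The numerator, relative to $S_L$, is $2\omega-2m^2e_1/a$, and the denominator is $d_1d_ed_\mu$. Each of the two diagrams gives
\begin{equation}
\hat\alpha\left[2aC_s-2B_0-2B_m-2m^2H(a)+{\rm const}\right]S_L .
\label{c1}
\end{equation}

{\it (ii) A photon between the incoming electron and the outgoing muon, or the reverse.} After a Fierz transformation this is a correction to the current $\bar\mu\gamma^\alpha P_Le$, as in muon decay. With Feynman parameters $z_1$ for the electron and $z_2$ for the muon, the denominator function is ${\cal D}=z_2(z_2m^2+z_1b)$. Between $\bar u(p')$ and $P_Lu(k)$ the numerator is
\[
\gamma^\alpha\left[l^2+2(1-z_1)(1-z_2)b-2z_2(1-z_2)m^2\right]+4m\left[z_2(1-z_1)k^\alpha-z_2^2p'^\alpha\right].
\]
The $l^2$ term integrates to $B_u+{\rm const}$, where $B_u=\bar B_s$. The other terms are integrated with $-\int dz_1dz_2/{\cal D}$. Taking $H$ and $H_1$ at $-b$, we have
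\[
\int\frac{z_2}{{\cal D}}=-H,\quad \int\frac{z_2^2}{{\cal D}}=\frac{H_1}{2},\quad
\int\frac{z_1z_2}{{\cal D}}=-\frac{H+H_1}{2},\quad
\int\frac{bz_1}{{\cal D}}=B_0-B_u+2m^2H .
\]
The vertex is thus $\hat\alpha\{v\gamma^\alpha+2m[Hk^\alpha+H_1(p'-k)^\alpha]\}$, with
\[
v=2bC_u+2B_0-B_m+2\ln(b/m^2)-bH+{\rm const}.
\]
We contract it with $-\bar u(k')\gamma_\alpha P_Lu(p)$ and undo the Fierz transformation. The result is $\hat\alpha\,(vS_L-m^2H_1S_R-HE)$, where $E=2m\langle p'k\rangle[k'k]\langle kp\rangle$.

The structure $E$ vanishes for a right-handed incoming muon. For a left-handed one its nonflip and flip entries are $-2r^2$ and $2r\sqrt\Delta$. By Eq.~(\ref{hel}), $E$ plus its time reverse is $-2m^2S_F$. The two diagrams of this class therefore give
\begin{equation}
2\hat\alpha\left[vS_L-m^2H_1(-b)S_R+m^2H(-b)S_F\right].
\label{c2}
\end{equation}

{\it (iii) A photon across the muon current.} The one-loop vector and axial form factors satisfy $F_2=2\hat\alpha\eta$ and $G_A=F_1-F_2$. Indeed, with $\rho$ the sum of the two muon Feynman parameters, the numerators of $G_A$ and $F_1$ differ by $4m^2\rho^2$. The denominator function is $\rho^2[m^2+\xi(1-\xi)Q^2]$, and $\eta=\int_0^1d\xi\,m^2/[m^2+\xi(1-\xi)Q^2]$. The pseudoscalar form factor does not contribute for a massless electron. This class turns $S_L$ into
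\begin{equation}
F_1S_L+\hat\alpha\eta\,(S_F+S_R-S_L).
\label{c3}
\end{equation}

{\it (iv) Penguin diagrams.} A loop of the lepton $\ell$ multiplies the photon propagator by $1+\hat\alpha\Pi_\ell$, where
\[
\Pi_\ell=8\int_0^1d\xi\,\xi(1-\xi)\ln\frac{m_\ell^2+\xi(1-\xi)Q^2}{m^2}+{\rm const}.
\]
Thus $\Pi_e=\frac43\ell_t+{\rm const}$ and $\Pi_\mu-\Pi_e=2P$. A loop with one chiral vertex gives $\Pi_\ell/2$. When the loop and the external lepton at the weak vertex have the same flavor, the open contraction doubles this, by the Fierz identity. With the weak vertex first on the electron and then on the muon, we get $\hat\alpha$ times
\begin{align}
&\tfrac12(2\Pi_e+\Pi_\mu)(S_L+S_R)+\tfrac12(\Pi_e+2\Pi_\mu)(S_L-S_R)\nonumber\\
&\qquad=(\Pi_e+\Pi_\mu)S_L+(\Pi_e+P)S_L-PS_R .
\label{c4}
\end{align}
The first term on the right is the vacuum polarization factor that also multiplies $M$.

We now add twice Eq.~(\ref{c1}) to Eqs.~(\ref{c2})--(\ref{c4}). The collinear bubble $B_0$ cancels, and we find exactly the factor that was removed from $M$. What is left is
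\begin{equation}
W=S_L+\hat\alpha\,(w_LS_L+w_RS_R+w_FS_F),
\label{ww}
\end{equation}
with the coefficients of Eq.~(\ref{w}). For $\mu^+$, crossing the muon line gives
\begin{equation}
M=V+\hat\alpha\,(2\eta S_F-X),\qquad
W=S_R+\hat\alpha\,(\bar w_LS_R+\bar w_RS_L+\bar w_FS_F).
\label{plus}
\end{equation}
Inserting Eqs.~(\ref{mm}), (\ref{ww}) and (\ref{plus}) in Eq.~(\ref{ratio}), and using Eqs.~(\ref{prod}) and (\ref{conv}), we obtain Eqs.~(\ref{main}) and (\ref{de})--(\ref{dmup}).

\section{M\o ller scattering and other limits}
\label{sec:d}

Let the external muon mass go to zero, keeping $m$ as the normalization point. Then $w_R$ and the $S_F$ terms vanish, and
\[
w_L\to6\ln\frac{b}{m^2}+\frac43\ell_t,\qquad \Phi(z)+T\to{\rm Re}\,\ln^2\frac{-z}{Q^2}+\pi^2 .
\]
At $y=1/2$ and $s=s_0$ this gives
\begin{equation}
w_L=\frac{22}{3}\ln\frac{s_0}{2m^2},\qquad
\frac{X_L}{a^2}=\frac{5\pi^2}{4}-2\ln^22,\qquad
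\frac{X_R}{b^2}=2\pi^2+2\ln2-5\ln^22 .
\end{equation}
By the flavor symmetry, the $ee$ amplitude is this amplitude antisymmetrized in the final leptons. At $y=1/2$ the $t$- and $u$-channel terms carry equal corrections, so the common factors, including the closed muon loop, cancel again.

Only equal helicities enter the numerator of the asymmetry, and they supply $8/9$ of the Born cross section in the denominator. The relative correction is therefore $\hat\alpha$ times
\[
w_L+\frac{X_L}{a^2}-2\left(\frac89\frac{X_L}{a^2}+\frac19\frac{X_R}{b^2}\right),
\]
which is the square bracket in Eq.~(\ref{moller}). The coefficient $22/3$ and the constant $\frac{17}{12}\pi^2+\frac{70}{9}\ln2-\frac83\ln^22$ agree with Eqs.~(17) and (18) of Ref.~\cite{cm}, which were obtained in the full electroweak theory.

Two further limits test the mass dependence of the boxes. In the backward direction, $\Delta=0$, angular momentum conservation allows only the first component of an amplitude. This requires $aY_R=-bY_L$ and $aY_F=Q^2Y_L$. At this point $x=b/a$ and $\beta=(a+b)/Q^2$, and the inversion and reflection formulas of the dilogarithm give $\Phi(a)=-\beta T$. Both conditions then follow from Eq.~(\ref{y}), for any $m$.

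For $m\to\infty$ at fixed electron energy, $\Phi(-b)-\Phi(a)\to2\pi^2$ and $T\to\pi^2Q/2m$. The real part of $4aC_s+4bC_u$ tends to $-4\pi^2$. The two-photon correction to the cross section becomes
\[
2\hat\alpha\left[\frac{X_L+X_R}{D}-4\pi^2\right]\to-\pi\alpha\,\frac{\sin(\theta/2)}{1+\sin(\theta/2)},
\]
which is the result of McKinley and Feshbach~\cite{mf} for like charges.

\end{document}
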